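\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Imm}{Im}

\title{Unbalanced Hodge bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 14K05, 14D07; Secondary: 14J29, 11G50}
\keywords{Hodge bundle, theta functions, abelian subvarieties, canonical map}

\begin{document}

\begin{abstract}
The Hodge bundle of an abelian variety over the function field of a complex
curve can have a quotient of small degree while its own degree is large. We
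prove that every such quotient is accounted for by an abelian subvariety of
small height. The bound is linear in the slope of the quotient and in the genus
of the base, and it requires no assumption on the polarization or on the
degenerate fibers. In particular, for a simple abelian variety over $\C(t)$ the
largest and smallest slopes of the Hodge bundle have a ratio bounded in terms
of the dimension alone. We apply this to canonical maps of fibered surfaces.
The application gives only a partial result on the open question of whether
surfaces with canonical map of degree seven have bounded invariants.
\end{abstract}

\maketitle

\section{Introduction}

The Hodge bundle $\omega_A$ of a family $A$ of abelian varieties over a complex
projective curve is nef, by the work of P.~Griffiths and T.~Fujita
\cite{Griffiths,Fujita}. The inequality of S.~Arakelov, G.~Faltings and
P.~Deligne \cite{Faltings,Deligne} bounds its degree by the genus of the base
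and the number of degenerate fibers. Neither result says how this degree is
distributed among the Harder--Narasimhan slopes. Over the projective line, a
summand of degree zero comes from a constant abelian subvariety. The proof uses
flatness, and it gives no information on a summand of degree one, however large
the other summands are.

Summands of degree one matter in the theory of surfaces. For a surface fibered
over $\mathbb P^1$, the canonical system sees exactly the summands of the Hodge
bundle of degree at least two. The large surfaces whose canonical image is a
curve or a scroll, studied by A.~Beauville \cite{Beauville} and G.~Xiao
\cite{Xiao}, therefore tend to have very unbalanced Hodge bundles. M.~Mendes
Lopes and R.~Pardini survey this subject in \cite{MLP}. With R.~Pignatelli they
recently studied the question whether surfaces with canonical map of odd degree
have bounded invariants \cite{MLPP}. They proved that degree seven does not
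occur for $p_g\ge112$ when the general canonical curve is smooth.

In this paper we determine how a Hodge bundle can be unbalanced. Let $A$ have
dimension $g$ over a base of genus $b$, and let $V$ be a subspace of its Lie
algebra. The subspace corresponds to a quotient of $\omega_A$, whose largest
slope we call $\nu(V)$. We prove that the smallest abelian subvariety $A_V$
tangent to $V$ satisfies
$$
\deg\omega_{A_V}\ \le\ C(g)\,\nu(V)+2g\max(b-1,0).
$$
For $\nu(V)=0$ this is a weak form of the Arakelov inequality. For $\nu(V)>0$ we
know of no earlier bound of this kind in the literature. It follows that a
simple abelian variety of large height has a balanced Hodge bundle. It also
follows that a large fibered surface with simple Jacobian has a canonical map
of degree at most two.

We do not settle the question on degree seven. For surfaces with a pencil
mapped to lines, we show that it reduces to split Jacobians with a factor of
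bounded height. We then exclude one such configuration. The others remain open;
see Section~\ref{ss:seven}.

\smallskip
\noindent\textbf{Additional bibliographic remarks.}
The method comes from transcendence theory. Producing an abelian subvariety
from a zero estimate along a tangent subspace is due to G.~W\"ustholz
\cite{Wustholz}, and quantitatively to D.~Masser and G.~W\"ustholz \cite{MW}. We
use the slope formalism of J.-B.~Bost \cite{Bost}. S.~David \cite{David}
exploited the smallness of theta functions near the boundary of the moduli
space in his work on the Lang--Silverman conjecture. Our inequality is an
analogue of that conjecture with tangent vectors in place of points. As in the
theorem of M.~Hindry and J.~Silverman on elliptic curves \cite{HS}, the last
step is the function field form of Szpiro's inequality. What we add is that
\emph{every} degenerate fiber, including an additive one, contributes a gain
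proportional to the level of the theta functions.

\subsection{Reader's guide}
Section~\ref{s:hodge} recalls the facts on Hodge bundles that we use and states
the main result, Theorem~\ref{th:main}. In Section~\ref{ss:det} we build a
determinant from the derivatives of theta functions along $V$. We estimate it
at the degenerate fibers in Sections~\ref{ss:infinite} and~\ref{ss:finite}, and
finish the proof in Section~\ref{ss:end}. Section~\ref{s:applications} contains
the applications and can be read directly after Section~\ref{s:hodge}. The zero
estimate is proved in Appendix~\ref{a:zero}.

\section{Hodge bundle of an abelian variety over a curve}\label{s:hodge}

\subsection{Heights}
Let $B$ be a smooth complex projective curve of genus $b$. Put
$$
K=\C(B),\qquad \beta=\max(b-1,0).
$$
Let $A$ be an abelian variety of dimension $g$ over $K$. The Lie algebra of its
N\'eron model is a vector bundle $\ft_A$ on $B$. The dual bundle $\omega_A$ is
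the \emph{Hodge bundle}, and $h(A)=\deg\omega_A$ is the \emph{height}. We write
$s(A)$ for the number of points of bad reduction.

A $K$-subspace $V\subset\Lie A$ extends to a unique subbundle
$\overline V\subset\ft_A$. Its dual is a quotient of $\omega_A$. For $V\ne0$ we
put
$$
\nu(V)=\mu_{\max}(\overline V^{\,*}),
$$
where $\mu_{\max}$ and $\mu_{\min}$ denote the extreme Harder--Narasimhan slopes.

We use three known facts. Let $\pi:B'\to B$ be a Galois cover with group $G$,
such that the pullback $A'$ of $A$ has semistable reduction.
\begin{enumerate}
\item[(a)] One has $\ft_A=(\pi_*\ft_{A'})^G$. The same holds over a disc
\cite{Edixhoven}.
\item[(b)] The bundle $\omega_{A'}$ is nef \cite{Griffiths,Fujita}.
\item[(c)] If $h(A')>0$ and $A'$ has good reduction outside a finite set $S'$,
then $h(A')\le\frac g2\,(2g(B')-2+|S'|)$ \cite{Faltings,Deligne}.
\end{enumerate}

\begin{lemma}\label{lm:basic}
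The bundle $\omega_A$ is nef, so $0\le\nu(V)\le-\deg\overline V$. Moreover
\begin{equation}\label{eq:arakelov}
h(A)\le g\beta+\tfrac32\,g\,s(A).
\end{equation}
An isogeny induces an isomorphism of Hodge bundles. For an abelian subvariety
$P\subset A$, the bundle $\ft_P$ is a direct summand of $\ft_A$, and its
annihilator in $\omega_A$ is $\omega_{A/P}$.
\end{lemma}

\begin{proof}
Take for $\pi$ the cover that makes the $3$-torsion rational. It is unramified
over the points of good reduction, and $A'$ is semistable. By (a),
$\pi^*\ft_A$ is a subsheaf of $\ft_{A'}$. By (b), all subsheaves of $\ft_A$ then
have nonpositive degree. This proves the first assertion.

At a point of $B'$ with ramification index $r$ and local coordinate $u$, the
sheaf $\pi^*\ft_A$ is generated by $u^{a_1}e_1,\dots,u^{a_g}e_g$. Here the $e_i$
form a frame of eigenvectors of the inertia group, and $0\le a_i<r$. Hence
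$$
h(A)\le h(A')/\deg\pi+g\,s(A).
$$
Apply (c) with $S'$ the preimage of the set of bad reduction. The
Riemann--Hurwitz formula gives $h(A')/\deg\pi\le g\beta+g\,s(A)/2$, and
\eqref{eq:arakelov} follows.

An isogeny divides multiplication by a positive integer, and this
multiplication is invertible on $\ft_A$. The last assertion follows from
Poincar\'e reducibility.
\end{proof}

\subsection{Abelian hull of a tangent subspace}
Among the abelian subvarieties of $A_{\overline K}$ whose Lie algebra contains
$V$ there is a smallest one. It is Galois invariant, hence defined over $K$. We
call it the \emph{hull} of $V$ and denote it by $A_V$.

\begin{theorem}\label{th:main}
For every $g$ there is a constant $C(g)>0$ with the following property. For
every curve $B$, every abelian variety $A$ of dimension at most $g$ over
$\C(B)$, and every nonzero subspace $V\subset\Lie A$, one has
\begin{equation}\label{eq:main}
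h(A_V)\le C(g)\,\nu(V)+2g\beta .
\end{equation}
\end{theorem}

The dependence on $\nu(V)$ cannot be better than linear, since
$\nu(\Lie A)\le h(A)$. A term linear in $\beta$ is needed as well.

\begin{example}
Consider the genus four cyclic covers $y^5=x(x-1)(x-t)$. Families of this kind
were used by F.~Catanese and M.~Dettweiler \cite{CD}. The local monodromies are
finite, so the Jacobian has good reduction everywhere on a suitable cover $B_0$
of the $t$-line. It is not isotrivial, so its height is positive.

The forms $dx/y^4$ and $x\,dx/y^4$ span a whole eigenspace of the deck group in
the first cohomology. They therefore generate a flat summand of the Hodge
bundle. The dual summand $V$ has $\nu(V)=0$. Its hull is stable under the deck
group and has rank two over $\mathbb Q(e^{2\pi i/5})$, so it is the whole
Jacobian. On the unramified covers of $B_0$, the height and $\beta$ both grow in
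proportion to the degree of the cover, while $\nu(V)$ remains zero.
\end{example}

\begin{lemma}\label{lm:reduction}
It suffices to prove Theorem~\ref{th:main} when $A_V=A$ and $A$ is principally
polarized.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:basic}, replacing $A$ by $A_V$ does not change $\overline V$. So
assume $A_V=A$, and choose an isogeny $\varphi:A\to A^\vee$. By Yu.~Zarhin's
theorem \cite{Zarhin}, $A^\sharp=(A\times A^\vee)^4$ has a principal polarization
over $K$. Put $V^\sharp=(V\oplus\varphi_*V)^4$. The hull of a product is the
product of the hulls, so the hull of $V^\sharp$ is $A^\sharp$. We have
$$
\dim A^\sharp=8\dim A,\qquad h(A^\sharp)=8h(A),\qquad \nu(V^\sharp)=\nu(V).
$$
Divide \eqref{eq:main} for $A^\sharp$ by $8$, and take the largest of the
constants obtained in dimensions at most $g$.
\end{proof}

\section{Theta functions along a tangent subspace}\label{s:theta}

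Throughout this section $A$ is principally polarized of dimension $g$, and
$A_V=A$. Let $B^\circ\subset B$ be the set of points of good reduction. Fix an
integer $e=e(g)$ such that $\sigma^e$ is unipotent for every quasi-unipotent
$\sigma\in\mathrm{Sp}(2g,\Z)$. Put
\begin{equation}\label{eq:n}
n=192\,g\,e^{g+1},\qquad N=n^g .
\end{equation}
Both numbers are even.

\subsection{The determinant}\label{ss:det}
Pull back the Poincar\'e bundle along the graph of the polarization, and let $L$
be the $(n/2)$-th power of the result. This bundle is trivialized along the
origin. It represents $n$ times the principal polarization, so $H=H^0(A,L)$ has
dimension $N$ over $K$.

Let $H_k\subset H$ consist of the sections whose restriction to the formal
subgroup $\exp V$ vanishes to order at least $k$. Choose a field isomorphism
$\overline K\simeq\C$ and apply Lemma~\ref{lm:zero} of the Appendix. We get
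$H_{T+1}=0$ for an integer $T$ that depends only on $g$.

Put $r_k=\dim H_k/H_{k+1}$. Taking the leading term embeds $H_k/H_{k+1}$ in
$\Sym^kV^*$. We obtain an embedding of the line $\det H$ in the generic fiber of
$$
W=\bigotimes_{k=0}^T\Lambda^{r_k}\Sym^k\overline V^{\,*}.
$$
Let $M\subset W$ be the line subbundle that it generates. In characteristic zero
$\mu_{\max}$ is additive in tensor products. Since $\sum r_k=N$ and
$\nu(V)\ge0$, this gives
\begin{equation}\label{eq:upper}
\deg M\le NT\,\nu(V).
\end{equation}

Locally on $B^\circ$ the fibers of $A$ are the tori $\C^g/(\Z^g+\tau\Z^g)$, with
$\tau$ a holomorphic function on the base. A basis of the sections of $L$ is
given by
$$
\theta_a(z,\tau)=\sum_{k\in a+\Z^g}\exp\bigl(\pi i n\,k^{\top}\tau k+2\pi i n\,k^{\top}z\bigr),
\qquad a\in\tfrac1n\Z^g/\Z^g .
$$
Let $\Phi$ be the image of $\bigwedge_a\theta_a$ in $M$. It is not identically
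zero.

To compute $\Phi$, choose a local frame $v_1,\dots,v_d$ of $\overline V$ and expand
\begin{equation}\label{eq:taylor}
\theta_a(x_1v_1+\dots+x_dv_d,\tau)=\sum_\alpha c_{\alpha,a}\,x^\alpha .
\end{equation}
The coordinates of $\Phi$ in the monomial frame of $W$ are, up to sign, the
$N\times N$ minors of $(c_{\alpha,a})$ having exactly $r_k$ rows with
$|\alpha|=k$ for every $k$. Indeed, in a basis adapted to the filtration $H_k$
such a minor is block triangular, and its diagonal blocks are minors of the
leading terms. In particular, $\Phi$ is holomorphic.

We now change the symplectic basis. Write the new period matrix as
$(\mathsf a\tau+\mathsf b)(\mathsf c\tau+\mathsf d)^{-1}$, and put
$j=\det(\mathsf c\tau+\mathsf d)$. Since $n$ is even, the theta transformation
formula \cite{Igusa} multiplies the vector $(\theta_a)$ by three factors:
$j^{1/2}$, a constant unitary matrix, and the exponential of a quadratic form in
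$z$. The last factor does not affect leading terms. The form
$dz_1\wedge\dots\wedge dz_g$ is multiplied by $j^{-1}$. Hence
$$
\Psi=\Phi\otimes(dz_1\wedge\dots\wedge dz_g)^{N/2}
$$
is a holomorphic section over $B^\circ$ of the line bundle
$$
E=M\otimes(\det\omega_A)^{N/2},
$$
defined up to constants of modulus one.

Let $t$ be a local coordinate centered at a point of bad reduction. We write
$\Psi=O(|t|^\rho)$ if the coefficient of $\Psi$ in a local frame of $E$ satisfies
this bound.

\begin{lemma}\label{lm:lelong}
If $\rho\ge0$ and $\Psi=O(|t|^\rho)$ at every point of bad reduction, then
$\deg E\ge\rho\,s(A)$.
\end{lemma}

\begin{proof}
Let $\psi$ be the coefficient of $\Psi$ in a local frame. The function
$\log|\psi|$ is single-valued and subharmonic off the bad points. It is bounded
above near them, so it extends subharmonically. A change of frame adds a
harmonic function. The measures $\frac1{2\pi}\Delta\log|\psi|$ thus patch to a
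positive measure on $B$. Its total mass is $\deg E$, by the Poincar\'e--Lelong
formula. The hypothesis gives an atom of mass at least $\rho$ at each bad point.
\end{proof}

To verify the hypothesis we make a local base change, with coordinate $u$, after
which $A$ is semistable. We choose the symplectic basis so that
$dz_1,\dots,dz_g$ is a frame of the semistable Hodge bundle. By (a), a frame
$v_1,\dots,v_d$ of $\overline V$ has holomorphic $z$-coordinates at $u=0$. Dually,
$dz_1\wedge\dots\wedge dz_g$ is a holomorphic multiple of a frame of
$\det\omega_A$. Finally, $M$ is a subbundle of $W$. So \emph{any bound for the
minors of $(c_{\alpha,a})_{|\alpha|\le T}$ is a bound for $\Psi$}. The constants
implicit in the bounds below may depend on the family. Only the exponents
matter.

\subsection{Fibers with infinite monodromy}\label{ss:infinite}

\begin{lemma}\label{lm:infinite}
At a point where the local monodromy has infinite order,
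$$
\Psi=O\bigl(|t|^{nN/(64e)}\bigr).
$$
\end{lemma}

\begin{proof}
Put $t=u^e$. The monodromy in $u$ is unipotent and nontrivial. In a suitable
symplectic basis the period matrix has the standard form
$$
\tau=\frac{\log u}{2\pi i}\,Q+\tau_0(u),\qquad
Q=\begin{pmatrix}Q_0&0\\0&0\end{pmatrix}.
$$
Here $\tau_0$ is holomorphic and $Q_0$ is an integral positive definite matrix of
size at least one. The lower right block of $\Imm\tau_0(0)$ is positive
definite. Put $y=-\frac1{2\pi}\log|u|$. There is an $\varepsilon>0$ such that, for
large $y$,
$$
\Imm\tau\ge\tfrac y2\,Q+\varepsilon\,\mathrm{Id}.
$$
Let $m(a)$ be the minimum of $k^\top Qk$ over $k\in a+\Z^g$. Differentiating the
theta series term by term gives, for $|\alpha|\le T$,
$$
|c_{\alpha,a}|\le\mathrm{const}\sum_{k\in a+\Z^g}(1+|k|)^T
e^{-\pi n\varepsilon|k|^2}\,e^{-\pi n y\,m(a)/2}
=O\bigl(|u|^{n\,m(a)/4}\bigr).
$$
Every $N\times N$ minor uses each column once. It is therefore $O(|u|^\kappa)$
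with $\kappa=\frac n4\sum_a m(a)$.

Let $\eta=(\frac12,0,\dots,0)$. It lies in $\frac1n\Z^g$, because $n$ is even. For
$k\in\eta+\Z^g$ the vector $2k$ is integral and has nonzero first coordinate.
Hence $m(\eta)\ge\frac14$. The triangle inequality gives
$$
\sqrt{m(a)}+\sqrt{m(a+\eta)}\ge\tfrac12,\qquad\text{so}\qquad
m(a)+m(a+\eta)\ge\tfrac18 .
$$
Summing over $a$, we get $\sum_am(a)\ge N/16$ and $\kappa\ge nN/64$.
\end{proof}

\subsection{Fibers with finite monodromy}\label{ss:finite}
Here the period matrix stays bounded, and the gain has a different source. At
the special fiber, the subspace $V$ is tangent to a proper abelian subvariety of
bounded degree.

\begin{lemma}\label{lm:finite}
At a point of bad reduction where the local monodromy has finite order,
$$
\Psi=O\bigl(|t|^{nN/(4e^{g+1})}\bigr).
$$
\end{lemma}

\begin{proof}
Let $r$ be the order of the monodromy. Then $2\le r\le e$, since trivial
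monodromy implies good reduction. After the base change $t=u^r$, the family
extends to a smooth principally polarized family $X$ over the disc. A generator
of the inertia group acts on the central fiber $X_0$. It does so by an
automorphism $\sigma$ of order $r$ that preserves the polarization.

Let $Y$ be the identity component of the fixed locus of $\sigma$, and let
$p=\dim Y<g$. The subvariety complementary to $Y$ is $Y'=(\sigma-1)X_0$. The
endomorphism $1+\sigma+\dots+\sigma^{r-1}$ is zero on $Y'$ and is multiplication
by $r$ on $Y$. So $Y\cap Y'$ has order at most $r^{2p}$. This group is the kernel
of the polarization induced on $Y$ \cite[Section~12.1]{BL}. It follows that
\begin{equation}\label{eq:h0Y}
h^0(Y,L|_Y)\le (nr)^p\le n^pe^g .
\end{equation}

Let $I$ be the ideal of $Y$ in the total space $X$. The codimension of $Y$ is
$c=g+1-p\ge2$. Let $F$ be the module of sections of $L$ near $X_0$. It is free
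over $\C\{u\}$, with basis $\theta_a$. Put
$$
\ell=\frac{n}{2e^g},
$$
which is an integer by \eqref{eq:n}. Let $F'\subset F$ be the submodule of
sections of $I^\ell L$.

The conormal bundles of $Y$ in $X_0$ and of $X_0$ in $X$ are trivial. Hence
$\mathcal O_X/I^\ell$ has a filtration with $\binom{\ell-1+c}{c}\le\ell^c$
quotients, each isomorphic to $\mathcal O_Y$. By \eqref{eq:h0Y}, and since
$\ell\le n$,
\begin{equation}\label{eq:colength}
\dim_\C F/F'\le\ell^c\,n^pe^g\le\ell^2n^{g-1}e^g=\tfrac12\,\ell N .
\end{equation}

By (a), the vector fields $v_i$ are invariant under inertia. Their values at
$u=0$ therefore lie in $\Lie Y$. Consequently the map
$$
(x,u)\longmapsto\exp\bigl(x_1v_1(u)+\dots+x_dv_d(u)\bigr)\in X
$$
sends $\{u=0\}$ into $Y$, and pulls $I$ back into the ideal $(u)$. For a section
in $F'$, every coefficient of the expansion \eqref{eq:taylor} is then divisible
by $u^\ell$. So the $N\times N$ minors computed in a basis of $F'$ are divisible by
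$u^{\ell N}$.

The determinant of a basis of $F'$ with respect to the $\theta_a$ vanishes to
order $\dim_\C F/F'$. By \eqref{eq:colength}, the minors of $(c_{\alpha,a})$ are
$O(|u|^{\ell N/2})$. It remains to note that $\ell N/(2r)\ge nN/(4e^{g+1})$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{ss:end}
By \eqref{eq:n}, the exponents in Lemmas~\ref{lm:infinite} and~\ref{lm:finite} are
both at least
$$
\frac{nN}{64\,e^{g+1}}=3gN.
$$
Lemma~\ref{lm:lelong} and \eqref{eq:upper} now give
$$
3gN\,s(A)\le\deg M+\tfrac N2\,h(A)\le NT\,\nu(V)+\tfrac N2\,h(A).
$$
Thus $\frac32\,g\,s(A)\le\frac12\,T\nu(V)+\frac14\,h(A)$. Substituting in
\eqref{eq:arakelov}, we obtain
$$
h(A)\le\tfrac23\,T\,\nu(V)+\tfrac43\,g\beta .
$$
The integer $T$ depends only on $g$. By Lemma~\ref{lm:reduction}, the Theorem
follows. \qed

\section{Slopes and canonical maps}\label{s:applications}

\subsection{Harder--Narasimhan filtration}
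The main theorem says that the small slopes of a Hodge bundle can be removed by
dividing by an abelian subvariety of small height.

\begin{theorem}\label{th:structure}
Let $A$ have dimension $g$, and let $\mu\ge0$. There is an abelian subvariety
$P\subset A$ such that
$$
h(P)\le C(g)\,\mu+2g\beta,
$$
and all Harder--Narasimhan slopes of $\omega_{A/P}$ are greater than $\mu$.
\end{theorem}

\begin{proof}
Let $\omega^+\subset\omega_A$ be the part of the Harder--Narasimhan filtration
with slopes greater than $\mu$. Let $V$ be its annihilator. If $V=0$, take $P=0$.
Otherwise $\nu(V)\le\mu$, and we take $P=A_V$. The bound on $h(P)$ is
Theorem~\ref{th:main}.

By Lemma~\ref{lm:basic}, $\omega_{A/P}$ is a direct summand of $\omega_A$. It is
contained in $\omega^+$, because $\Lie P$ contains $V$. So it is a quotient of
$\omega^+$, and its slopes exceed $\mu$.
\end{proof}

\begin{corollary}\label{cor:simple}
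If $A$ is simple over $K$, then
$$
\mu_{\min}(\omega_A)\ge\frac{h(A)-2g\beta}{C(g)}.
$$
In particular, let $A$ be simple over $\C(t)$, and write
$\omega_A=\bigoplus\mathcal O(a_i)$ with $a_1\ge\dots\ge a_g$. Then
$$
a_1+\dots+a_g\le C(g)\,a_g .
$$
\end{corollary}

\begin{proof}
Take $\mu=\mu_{\min}(\omega_A)$ in Theorem~\ref{th:structure}. Then $P\ne0$, so
$P=A$.
\end{proof}

\subsection{Fibered surfaces}
Let $f:S\to B$ be a fibration of a smooth projective surface, with general fiber
$F$ of genus $g\ge2$. Let $J$ be the Jacobian of the generic fiber. In residue
characteristic zero one has $R^1f_*\mathcal O_S\simeq\ft_J$ \cite{LLR}. Hence
$f_*\omega_{S/B}\simeq\omega_J$, and
$$
h(J)=\chi_f:=\chi(\mathcal O_S)-(g-1)(b-1).
$$

\begin{theorem}\label{th:canonical}
Suppose that $\chi_f>2C(g)+2g\beta$. There is a proper abelian subvariety
$P\subset J$, with $h(P)\le 2C(g)+2g\beta$, having the following property. Every
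holomorphic $1$-form on $F$ that annihilates $\Lie P$ is the restriction of a
canonical form of $S$.

If $J$ is simple, the canonical map of $S$ is birational when $F$ is not
hyperelliptic, and has degree two when $F$ is hyperelliptic.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:structure} with $\mu=2$. We have $P\ne J$, since
$h(P)<h(J)$. The bundle
$$
\mathcal E=\omega_{J/P}\otimes K_B\subset f_*K_S
$$
has all its slopes greater than $2b$. By Serre duality,
$H^1(B,\mathcal E(-x-y))=0$ for all $x,y\in B$. So for $x\ne y$ the space
$H^0(B,\mathcal E)$ maps onto $\mathcal E_x\oplus\mathcal E_y$. This proves the
first assertion.

If $J$ is simple, then $P=0$ and $\mathcal E=f_*K_S$. The canonical map then sends
distinct general fibers into disjoint linear subspaces. On each of them it
restricts to the canonical map of the fiber.
\end{proof}

\subsection{Canonical maps of degree seven}\label{ss:seven}
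Suppose that the canonical map sends the general fiber of $f$ onto a line, and
that $\chi_f$ is large. Theorem~\ref{th:canonical} then gives a proper abelian
subvariety $P\subset J$ of codimension at most two and of bounded height.

If the map has degree seven on $F$, then $2g-2\ge7$, so $g\ge5$. The simplest
configuration has $g=5$, $B=\mathbb P^1$, and $P$ a constant threefold. An
elementary argument excludes it.

\begin{proposition}
Let $f:S\to\mathbb P^1$ be a fibration of genus five with $q(S)\ge3$. Suppose that
the canonical map sends the general fiber $F$ onto a line. Then its degree on
$F$ is not seven.
\end{proposition}

\begin{proof}
Suppose that the degree is seven. The holomorphic $1$-forms of $S$ restrict
injectively to a subspace $U\subset H^0(K_F)$. They span a trivial direct summand
of $f_*\omega_{S/\mathbb P^1}$, whose complement is orthogonal to it for the
Hodge metric \cite{Fujita}. The canonical forms of $S$ restrict to a pencil
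$\Pi\subset H^0(K_F)$ contained in this complement. Hence $\dim U=3$ and
$\Pi=U^\perp$.

Choose a basis $\omega_1,\omega_2,\omega_3$ of $H^0(S,\Omega^1_S)$, and a coordinate
$t$ on the base. Let $\alpha_1,\alpha_2,\alpha_3\in\Pi$ be the restrictions to $F$ of
$$
\omega_2\wedge\omega_3/dt,\qquad\omega_3\wedge\omega_1/dt,\qquad
\omega_1\wedge\omega_2/dt .
$$
Expanding a determinant with a repeated row gives, on $F$,
\begin{equation}\label{eq:cyclic}
\omega_1\alpha_1+\omega_2\alpha_2+\omega_3\alpha_3=0 .
\end{equation}

Suppose first that all $\alpha_i$ vanish on the general fiber. By the
Castelnuovo--de Franchis theorem, the $\omega_i$ come from a curve of genus three.
Then $F$ is an unramified double cover of that curve, and $\Pi$ consists of the
anti-invariant forms. The map defined by $\Pi$ factors through the cover, so its
degree is even. This is a contradiction.

So some $\alpha_i$ is nonzero. Since $\dim\Pi=2$, we may choose the basis, for the
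given fiber, so that $\alpha_3=0$. By \eqref{eq:cyclic} there is a nonzero rational
function $\phi$ on $F$ with
$$
\alpha_1=\phi\,\omega_2,\qquad\alpha_2=-\phi\,\omega_1 .
$$
These two forms span $\Pi$. So $\omega_1/\omega_2$ has degree seven, and
$\omega_1,\omega_2$ have exactly one common zero, counted with multiplicity. The
function $\phi$ has at most a simple pole there and no other pole. It is
therefore constant. This gives $\Pi\subset U$, again a contradiction.
\end{proof}

\begin{remark}
The proof uses global $1$-forms on $S$, and it uses that their wedge products
restrict into $\Pi$. The first property can fail when $P$ varies, even with
bounded height. The second can fail over an elliptic base. We have not been
able to exclude these cases, nor fibers of genus greater than five.
\end{remark}

\begin{problem}
Are there surfaces of general type with arbitrarily large geometric genus and
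canonical map of degree seven?
\end{problem}

\begin{problem}
How fast does the best constant in Corollary~\ref{cor:simple} grow with $g$?
\end{problem}

\appendix
\section{A zero estimate}\label{a:zero}

The statement below is a qualitative form of the zero estimates of
transcendence theory; explicit versions are in \cite{Philippon}. We include a
short proof of the form that we use. The bundle $L$ is defined as in
Section~\ref{ss:det}.

\begin{lemma}\label{lm:zero}
For every $g$ and every even $n>0$ there is an integer $T$ with the following
property. Let $X$ be a principally polarized complex abelian variety of
dimension $g$. Let $V\subset\Lie X$ be a subspace that is not tangent to any
proper abelian subvariety. Then no nonzero section of $L$ vanishes along
$\exp V$ to order greater than $T$ at the origin.
\end{lemma}

\begin{proof}
Consider the triples $(X,V,[\theta])$ in which $X$ carries a level three
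structure, $V$ is any subspace of $\Lie X$, and
$[\theta]\in\mathbb P(H^0(X,L))$. They are parametrized by a scheme of finite type
over $\C$.

Let $Z_k$ be the set of triples for which $\theta$ vanishes along $\exp V$ to order
at least $k$. In characteristic zero the formal exponential map is defined
algebraically in families, so $Z_k$ is Zariski closed. The decreasing sequence
$Z_k$ stabilizes, say at $k=T+1$.

For a triple in $Z_{T+1}$, the section $\theta$ vanishes to infinite order along
$\exp V$. Hence it vanishes on the whole analytic subgroup $\exp V$. The Zariski
closure of this subgroup is an abelian subvariety whose Lie algebra contains
$V$. It is a proper subvariety, because $\theta\ne0$.
\end{proof}

\end{document}
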